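\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\newcommand{\opt}{\mathrm{opt}}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\wex}{wex}
\DeclareMathOperator{\load}{load}
\newcommand{\srtc}{\textsc{SRTC}\xspace}

\title{A 2-Approximation for Single-Root Min-Max Tree Cover\\ via Matroid Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of \emph{Single-Root Min-Max Tree Cover} (\srtc) consists of a graph with nonnegative edge costs, a root $r$, and a number $k$.
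All vertices must be covered by $k$ trees, each containing $r$, so that the most expensive tree is as cheap as possible.
We give a deterministic polynomial-time $2$-approximation, improving on the ratio $3-2/(k+1)$ obtained by Nagamochi in 2005.
The guarantee also holds when the vertices have handling times.
\end{abstract}

\section{Introduction}

An instance of \emph{Single-Root Min-Max Tree Cover} (\srtc) consists of a connected undirected graph $G=(V,E)$ with nonnegative rational edge costs, a root $r\in V$, and a positive integer $k$.
A solution is a family of $k$ trees in $G$ that all contain $r$ and together contain every vertex.
The trees may share vertices and edges, and each pays in full for the edges it uses.
We want to minimize the largest cost of a tree.
In the version with \emph{handling times}, also called the minmax rooted-subtree cover problem, every vertex has a nonnegative weight that must be added to the cost of one of the trees containing it.

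This is the makespan version of the minimum spanning tree problem for $k$ agents with a common base.
It is NP-hard even on stars, where it is makespan scheduling on identical machines; see~\cite{XW10} for inapproximability results on min-max tree covers.
For general graphs, Nagamochi~\cite{Nag05} gave a $(3-2/(k+1))$-approximation, and we know of no later improvement.
More is known when $G$ is a tree: Nagamochi and Okada~\cite{NO07} obtained the ratio $2+\epsilon$, and Becker and Paul~\cite{BP19} gave an approximation scheme.

Several close relatives have also been studied.
If each tree has its own prescribed root, there is a $(4+\epsilon)$-approximation by Even, Garg, K\"onemann, Ravi and Sinha~\cite{EGKRS04}.
If there are no roots, the ratio $4$ of~\cite{EGKRS04,AHL06} was lowered to $3$ by Khani and Salavatipour~\cite{KS14}.
For closed tours through a common root, Frederickson, Hecht and Kim~\cite{FHK78} obtained the ratio $5/2-1/k$.

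We bring the ratio for \srtc in general graphs down to $2$.

\begin{theorem}\label{thm:main}
\srtc, with or without handling times, has a deterministic polynomial-time $2$-approximation algorithm. The number $k$ is part of the input.
\end{theorem}

The improvement comes from a new lower bound, in which an edge is priced according to its distance from the root and each component of a forest earns a rebate for the range of distances it spans.
This bound can be computed exactly by weighted matroid intersection, which is the only outside result that our proof uses.

\subsection{Notation and Preliminaries}\label{sec:prelim}

We ignore handling times until Section~\ref{sec:handling}.
Let $c(u,v)$ be the shortest-path distance in $G$.
We work in the complete graph on $V$ with costs $c$, and write $c(X)$ for the total edge cost of a subgraph $X$.
Nothing is lost by this: given a connected subgraph $X$, expanding its edges into shortest paths and taking a spanning tree gives a tree of $G$ that contains $V(X)$ and costs at most $c(X)$.
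The optimum value is denoted by $\opt$.
We assume $\opt>0$ and $k\le |V|$, since otherwise the problem is trivial.

The vertices in $C:=V-\{r\}$ are \emph{clients}, and the \emph{height} of a client $v$ is $d(v):=c(r,v)$.
The triangle inequality gives $|d(u)-d(v)|\le c(u,v)$.
A \emph{piece} is a tree all of whose vertices are clients; a single client is a piece.
For a piece $X$, let $\lo(X)$ and $\hi(X)$ be the smallest and largest height of its vertices.
Its \emph{excess} and its \emph{load} are
\[
\ex(X):=c(X)-\bigl(\hi(X)-\lo(X)\bigr),
\qquad
\load(X):=c(X)+\lo(X)=\ex(X)+\hi(X).
\]
The load is the cost of $X$ together with an edge from $r$ to a lowest vertex of $X$.
Thus any set of pieces can be covered by one tree through $r$ whose cost is at most their total load.

We need the usual way of splitting a tree, variants of which appear in~\cite{EGKRS04,AHL06}.
We include a proof because we rely on the exact form stated here.

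\begin{lemma}\label{lem:split}
Let $T$ be a tree rooted at a vertex $\rho$, with nonnegative edge weights $\omega$, and let $0<x\le\omega(T)$.
In polynomial time we can find edge-disjoint subtrees $Y$ and $Z$ of $T$ such that
\begin{itemize}
\item[(a)] $V(Y)\cup V(Z)=V(T)$ and $\rho\in V(Z)$,
\item[(b)] $\omega(Y)<2x$ and $\omega(Z)\le\omega(T)-x$,
\item[(c)] if $Y$ contains the edge between a vertex $u$ and its parent, then it contains all descendants of $u$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $T_v$ for the subtree formed by $v$ and its descendants.
Choose $v$ such that $\omega(T_v)\ge x$ but $\omega(T_u)<x$ for every child $u$ of $v$.
The \emph{branch} of a child $u$ is $T_u$ together with the edge $vu$.

If the branch of some child $u$ has weight at least $x$, let $Y:=T_u$ and obtain $Z$ by deleting $V(T_u)$ from $T$.
Otherwise, collect branches one at a time until their total weight reaches $x$.
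The total is then less than $2x$.
Let $Y$ be the union of these branches and obtain $Z$ by deleting $V(Y)-\{v\}$ from $T$.
\end{proof}

\subsection{Review of Previous Approximations}

\noindent
{\bf Splitting a Spanning Tree} by Nagamochi~\cite{Nag05}.\\
A minimum spanning tree costs at most $k\cdot\opt$, and its vertices can be covered by $k$ subtrees, each costing at most a $2/(k+1)$ fraction of it.
Joining a subtree to the root costs at most $\opt$ more, which gives the ratio $3-2/(k+1)$.
The factor of nearly $2$ in the splitting step cannot be avoided, as a star with $k+1$ equal edges shows.
The two lower bounds are used separately here, although an optimal tree that spends most of its cost on moving away from the root has little left for anything else.

\medskip\noindent
{\bf Radial Savings in Vehicle Routing.}\\
A tree $T$ containing $r$ can be traversed by a walk from $r$ to a farthest vertex $v$ at cost at most $2c(T)-d(v)$.
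For capacitated routing with multiple depots, Friggstad and M\"omke~\cite{FM25} apply this to branchings sampled from an LP solution and set the saving $d(v)$ against the cost of connecting tours to the depots.
In the same setting, Zhao and Xiao~\cite{ZX26} find a tour, with the depots contracted, whose cost is at most twice the optimum minus the radial lower bound.
Our Lemma~\ref{lem:lower} also rests on the quantity $2c(T)-d(v)$ and on this kind of cancellation.
Measuring a path by its length minus the distance it progresses is older; it is the excess of Blum et al.~\cite{BCKLMM07} and the regret of Friggstad and Swamy~\cite{FS14}.

In capacitated routing the objective is a sum, so a saving on one tour can pay for a connection on any other.
With a min-max objective, the cancellation has to work for every tree of the solution.

\subsection{Our Approach}

Scale the costs so that $\opt=1$. The following informal calculation explains the prices we use.
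A tree of cost $2$ that collects edges at height $t$ spends $t$ on getting there and has room $2-t$ left.
Lemma~\ref{lem:split} only promises to fill half of this room.
So a unit of length at height $t$ should be priced at $2/(2-t)$ trees.

An optimal tree that climbs to height $m$ has at most $1-m$ units of length besides the climb.
Their price is at most $2(1-m)/(2-m)$.
For the whole tree to be priced at $1$, we can afford to charge
\[
1-\frac{2(1-m)}{2-m}=\frac{m}{2-m}
\]
for the climb.
This is less than its edges would cost at the ordinary price, so we grant each piece a rebate for one climb.
The reduced charge is still enough, because $m/(2-m)$ is the share of a bin of size $2$ that an item of size $m$ needs when items are packed in decreasing order.
(Weight functions of this kind are common in bin packing; see, e.g.,~\cite{BC81}.)
We call the resulting price of a piece its \emph{potential}. The algorithm has two steps.

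\medskip\noindent
{\bf Finding the Pieces.}\\
We show that the clients can be partitioned into pieces of total potential at most $k$.
The rebate of a piece depends only on a lowest and a highest vertex.
Choosing a forest together with one vertex in each component is a graphic matroid constraint.
Choosing two vertices in each component is therefore an intersection of two graphic matroids, and a partition of minimum potential can be computed exactly.

\medskip\noindent
{\bf Packing the Pieces.}\\
We build the trees one at a time, always taking the piece that reaches highest.
When this piece does not fit, we fill the remaining room with a part of it.
Each tree then lowers the total potential by at least $1$.
The one difficulty is that cutting off the highest vertex of a piece forfeits some of its rebate, so a part that lowers the potential enough can be slightly too large.
In that case we split the part a second time and return a small remnant as a new piece.

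\section{\srtc Algorithm}\label{sec:alg}

We describe a procedure that is given a guess $B>0$.
It either \emph{rejects}, which will only happen if $B<\opt$, or returns a solution in which each tree costs at most $2B$.
Scale all costs so that $B=1$.
If some client has height greater than $1$, we reject. So assume all heights lie in $[0,1]$.

For $t\in[0,1]$ let
\[
p(t):=\frac{1}{2-t}\qquad\text{and}\qquad a(t):=t\cdot p(t).
\]
Both functions are increasing, and $1/2\le p(t)\le 1$. For $0\le g\le m\le 1$ we have
\begin{equation}\label{eq:a}
a(m)-a(g)=2\,p(g)\,p(m)\,(m-g).
\end{equation}

Call the distinct client heights $t_1<\dots<t_q$ the \emph{levels}.
Define $H$ on the levels by $H(t_1):=0$ and $H(t_{i+1}):=H(t_i)+2p(t_i)(t_{i+1}-t_i)$.
For any two levels $g\le m$,
\begin{equation}\label{eq:H}
2p(g)\,(m-g)\;\le\;H(m)-H(g)\;\le\;2p(m)\,(m-g).
\end{equation}
Let $D:=H-a$. By \eqref{eq:a}, \eqref{eq:H} and $p(m)\le1$, both $H$ and $D$ are nondecreasing on the levels.

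An edge between clients $u$ and $v$ with $d(u)\le d(v)$ gets the weight
\[
w(uv):=H(d(v))-H(d(u))+2p(d(u))\cdot\bigl(c(u,v)-(d(v)-d(u))\bigr).
\]
The last factor is nonnegative, so \eqref{eq:H} gives
\begin{equation}\label{eq:w}
2p(d(u))\cdot c(u,v)\;\le\;w(uv)\;\le\;2p(d(v))\cdot c(u,v).
\end{equation}
The \emph{weighted excess} of a piece $X$ is $\wex(X):=w(X)-\bigl(H(\hi(X))-H(\lo(X))\bigr)$, and its \emph{potential} is
\begin{equation}\label{eq:phi}
\Phi(X):=\wex(X)+a(\hi(X))=w(X)+H(\lo(X))-D(\hi(X)).
\end{equation}
For a collection $\mathcal X$ of pieces, $\Phi(\mathcal X)$ denotes the sum of their potentials.
All of these quantities are rational numbers of polynomial encoding length.

We first compare the two kinds of excess.

\begin{lemma}\label{lem:compare}
Let $X$ be a piece and $Y$ a nonempty subtree of $X$. Then $\ex(X)\ge\ex(Y)$ and
\[
2p(\lo(X))\cdot\bigl(\ex(X)-\ex(Y)\bigr)\;\le\;\wex(X)-\wex(Y)\;\le\;2p(\hi(X))\cdot\bigl(\ex(X)-\ex(Y)\bigr).
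\]
\end{lemma}
\begin{proof}
Grow $Y$ into $X$ by adding one edge $uv$ at a time, where $u$ is in the current tree $S$ and $v$ is new.
Let $s$ be the point of $[\lo(S),\hi(S)]$ closest to $d(v)$.
It is a level, and it lies between $d(u)$ and $d(v)$.
The step increases $\hi-\lo$ by $|d(v)-s|$ and increases $H(\hi)-H(\lo)$ by $|H(d(v))-H(s)|$.
Put $\gamma:=c(u,v)-|d(u)-d(v)|\ge0$. The excess and the weighted excess grow by
\[
|s-d(u)|+\gamma
\qquad\text{and}\qquad
|H(s)-H(d(u))|+2p(\min\{d(u),d(v)\})\cdot\gamma,
\]
respectively.
By \eqref{eq:H}, the second amount lies between $2p(\lo(X))$ and $2p(\hi(X))$ times the first.
Summing over all steps proves the lemma.
\end{proof}

\begin{corollary}\label{cor:phi}
Every piece $X$ with $m:=\hi(X)$ satisfies $\wex(X)\ge 2p(\lo(X))\cdot\ex(X)\ge\ex(X)\ge0$ and
\[
p(m)\cdot\load(X)\;\le\;\Phi(X)\;\le\;p(m)\cdot\bigl(2\ex(X)+m\bigr).
\]
\end{corollary}
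\begin{proof}
Apply Lemma~\ref{lem:compare} with $Y$ a single vertex, so that $\ex(Y)=\wex(Y)=0$.
Then use $2p(\lo(X))\ge1\ge p(m)$ and $a(m)=m\cdot p(m)$.
\end{proof}

\subsection{Step: Finding the Pieces}

A \emph{partition into pieces} is a collection of vertex-disjoint pieces that together contain all clients.
The next lemma is our lower bound. We prove it in Section~\ref{sec:lower}.

\begin{lemma}\label{lem:lower}
If $\opt\le1$, then some partition into pieces $\mathcal X$ has $\Phi(\mathcal X)\le k$.
\end{lemma}

To find such a partition, we use weighted matroid intersection.

\begin{theorem}[Edmonds~\cite{Edm79}]\label{thm:mi}
Given two matroids on the same ground set by independence oracles, and rational weights of arbitrary sign, a common base of minimum weight can be found in polynomial time whenever a common base exists.
\end{theorem}

\begin{lemma}\label{lem:compute}
A partition into pieces of minimum potential can be computed in polynomial time.
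\end{lemma}
\begin{proof}
The ground set has two kinds of elements:
\begin{itemize}
\item every edge $uv$ between two clients, with weight $w(uv)$;
\item every ordered pair $(u,v)\in C\times C$, including those with $u=v$, with weight $H(d(u))-D(d(v))$.
\end{itemize}
We define two multigraphs on $V$, each with one edge for every element.
An element of the first kind is the edge $uv$ in both.
A pair $(u,v)$ is an edge $ru$ in the first multigraph and an edge $rv$ in the second.
Consider their graphic matroids.
A common base is a set of elements that forms a spanning tree in both multigraphs.

Given a partition into pieces $\mathcal X$, take all its edges, and for each piece take a pair consisting of a lowest and a highest vertex, in this order.
This is a common base, and its weight is $\Phi(\mathcal X)$ by \eqref{eq:phi}.

Conversely, take any common base.
Its elements of the first kind form a forest on $C$, whose components are a partition into pieces $\mathcal X$.
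In a spanning tree, each of these components is joined to $r$ by exactly one edge.
So for each $X\in\mathcal X$, exactly one chosen pair has its first entry in $X$, and exactly one chosen pair has its second entry in $X$.
Call these entries $u_X$ and $v_X$; they may come from different pairs.
The weight of the base is
\[
\sum_{X\in\mathcal X}\bigl(w(X)+H(d(u_X))-D(d(v_X))\bigr)\;\ge\;\Phi(\mathcal X),
\]
because $H$ and $D$ are nondecreasing.
Hence a common base of minimum weight, which Theorem~\ref{thm:mi} provides, yields a partition of minimum potential.
\end{proof}

\subsection{Step: Packing the Pieces}

By Corollary~\ref{cor:phi}, removing a whole piece that reaches height $m$ or more lowers the potential by at least $p(m)$ per unit of load.
When a piece is too large to be removed whole, the next lemma achieves the same rate on all but $m$ units of the available room.
Its proof is in Section~\ref{sec:fill}.

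\begin{lemma}\label{lem:fill}
Let $T$ be a piece with $m:=\hi(T)$, and let $0<\sigma\le\min\{2-m,\ \ex(T)\}$.
In polynomial time we can find a piece $X$ and a collection $\mathcal R$ of at most two pieces, which together contain all vertices of $T$, such that
\[
\load(X)\le\sigma+m
\qquad\text{and}\qquad
\Phi(\mathcal R)\le\Phi(T)-\sigma\cdot p(m).
\]
\end{lemma}

The pieces in this lemma may share vertices. This does no harm, as the packing step never needs its pieces to be disjoint.

\subsection{Algorithm Summary}

Algorithm~\ref{alg:main} gives the whole procedure for one guess, with costs scaled so that $B=1$.

\begin{algorithm}[ht]
\caption{Single-Root Min-Max Tree Cover with guess $B=1$}\label{alg:main}
\begin{algorithmic}
\STATE If some client has height greater than $1$, reject.
\STATE $\mathcal X\gets$ a partition into pieces of minimum potential (Lemma~\ref{lem:compute}).
\STATE If $\Phi(\mathcal X)>k$, reject.
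\FOR{$j=1,\dots,k$}
\STATE $\mathcal A_j\gets\emptyset$ and $L\gets0$. \COMMENT{$L$ is the total load of the whole pieces taken in this round.}
\WHILE{$\mathcal X\ne\emptyset$}
\STATE Let $T\in\mathcal X$ maximize $\hi(T)$.
\STATE If $L+\load(T)>2$, leave the while loop.
\STATE Move $T$ from $\mathcal X$ to $\mathcal A_j$ and set $L\gets L+\load(T)$.
\ENDWHILE
\IF{$\mathcal X\neq\emptyset$ and $\sigma:=2-L-\hi(T)$ is positive}
\STATE Apply Lemma~\ref{lem:fill} to $T$ and $\sigma$ to get $X$ and $\mathcal R$.
\STATE Add $X$ to $\mathcal A_j$, and replace $T$ in $\mathcal X$ by the pieces of $\mathcal R$.
\ENDIF
\ENDFOR
\STATE For each $j$, join a lowest vertex of every piece in $\mathcal A_j$ to $r$, and output a spanning tree of the resulting graph (just $r$ if $\mathcal A_j=\emptyset$).
\end{algorithmic}
\end{algorithm}

The calls to Lemma~\ref{lem:fill} are valid.
Indeed, $\sigma\le2-\hi(T)$ because $L\ge0$, and $\ex(T)=\load(T)-\hi(T)>\sigma$ because $T$ did not fit.
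Each round increases the number of pieces in $\mathcal X$ by at most one, so the algorithm runs in polynomial time.

\subsection{Approximation Guarantee Analysis}

\begin{lemma}\label{lem:decision}
Algorithm~\ref{alg:main} rejects only if $\opt>1$. If it does not reject, it returns a solution in which every tree costs at most $2$.
\end{lemma}
\begin{proof}
The first statement follows from Lemma~\ref{lem:lower} and from $d(v)\le\opt$ for every client $v$.

Suppose the algorithm does not reject.
The total load of $\mathcal A_j$ is either $L\le2$ or at most $L+\sigma+\hi(T)=2$, so each output tree costs at most $2$.
At all times, every client lies in a piece of $\mathcal X$ or of some $\mathcal A_j$.
It remains to show that $\mathcal X$ is empty at the end.

Consider a round whose while loop stops at a piece $T$ that does not fit, and let $m:=\hi(T)$.
Every piece moved earlier in this round reaches height at least $m$.
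By Corollary~\ref{cor:phi}, these moves lowered $\Phi(\mathcal X)$ by at least $L\cdot p(m)$.
If $\sigma\le0$, this is at least $(2-m)\,p(m)=1$.
If $\sigma>0$, Lemma~\ref{lem:fill} lowers $\Phi(\mathcal X)$ by a further $\sigma\cdot p(m)$, and $(L+\sigma)\,p(m)=1$.
So every round either empties $\mathcal X$ or lowers $\Phi(\mathcal X)$ by at least $1$.

It follows that $\Phi(\mathcal X)\le1$ when round $k$ begins.
Since $p\ge1/2$, Corollary~\ref{cor:phi} shows that the remaining pieces have total load at most $2$.
The while loop of round $k$ therefore takes all of them.
\end{proof}

To find a suitable guess, multiply the input costs by a common denominator, so that $\opt$ is a positive integer.
We maintain integers $B_0<B_1$ such that $B_0<\opt$ and the guess $B_1$ is not rejected.
Initially $B_0=0$ and $B_1$ is the cost of a minimum spanning tree, which is at least $\opt$.
While $B_1-B_0>1$, we try the guess $B=\lfloor(B_0+B_1)/2\rfloor$, and set $B_0:=B$ if it is rejected and $B_1:=B$ otherwise.
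After polynomially many steps we have $B_1=B_0+1\le\opt$.
The solution for the guess $B_1$ has value at most $2B_1\le2\cdot\opt$.
This proves Theorem~\ref{thm:main} without handling times.

\subsection{Handling Times}\label{sec:handling}

Suppose each vertex $v$ has a handling time $h(v)\ge0$.
Form $G'$ from $G$ by attaching to each $v$ a new leaf $v'$ with an edge of cost $h(v)$.
A solution with handling times in $G$ gives a solution of the same value in $G'$: add the edge $vv'$ to the tree that pays for $v$.
Conversely, given a solution in $G'$, let one of the trees containing $v'$ pay for $v$, and delete all the new leaves.
That tree contained $r$ and $v'$, and hence the edge $vv'$, so no tree becomes more expensive.
Running the algorithm on $G'$ thus gives the rest of Theorem~\ref{thm:main}.

\section{Completing the Analysis}

\subsection{Proof of Lemma~\ref{lem:lower}}\label{sec:lower}

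Let $T_1,\dots,T_{k'}$, with $k'\le k$, be the trees of an optimal solution that contain at least one client.
Let $m_i$ be the largest height of a client in $T_i$, put $p_i:=p(m_i)$, and let $P_i$ be the path in $T_i$ from $r$ to a client of height $m_i$.
We first turn these paths into disjoint pieces and then add the remaining clients.

\medskip\noindent
{\bf The paths.}
Let $Q_i$ be the path that visits the clients of $P_i$ not lying on any of $P_1,\dots,P_{i-1}$, in their order along $P_i$.
The nonempty paths $Q_i$ are vertex-disjoint pieces, and they contain every client of $P_1\cup\dots\cup P_{k'}$.

Suppose $Q_i$ is nonempty, with first vertex $u$ and last vertex $v$. By the triangle inequality,
\[
c(P_i)\;\ge\;d(u)+c(Q_i)+\bigl(m_i-d(v)\bigr).
\]
Hence $\ex(Q_i)\le c(Q_i)-(d(v)-d(u))\le c(P_i)-m_i$.
As $\hi(Q_i)\le m_i$, Corollary~\ref{cor:phi} gives
\begin{equation}\label{eq:paths}
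\Phi(Q_i)\;\le\;p_i\cdot\bigl(2c(P_i)-m_i\bigr).
\end{equation}
The right-hand side is always nonnegative, so we may also count it when $Q_i$ is empty.

\medskip\noindent
{\bf The remaining clients.}
Call a client \emph{covered} if it lies in one of the current pieces.
While some client is uncovered, take a tree $T_i$ containing it and follow the path in $T_i$ from $r$ to this client.
Let $v$ be the first uncovered client on the path and let $u$ be its predecessor.
The edge $uv$ is not on $P_i$, because all clients of $P_i$ are covered.
\begin{itemize}
\item If $u$ is a client, add $v$ and the edge $uv$ to the piece containing $u$.
This cannot increase $\lo$ or decrease $\hi$.
By \eqref{eq:phi} and the monotonicity of $H$ and $D$, the potential grows by at most $w(uv)$, which is at most $2p_i\cdot c(u,v)$ by \eqref{eq:w}.
\item If $u=r$, make $v$ a new piece. Its potential is $a(d(v))\le p_i\cdot c(r,v)$.
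\end{itemize}
In both cases we charge the increase, which is at most $2p_i\cdot c(u,v)$, to the edge $uv$ of $T_i$.
Afterwards this edge has no uncovered endpoint, so it is never charged again.

We end with a partition into pieces $\mathcal X$. Adding the charges to \eqref{eq:paths} and using $c(T_i)\le1$,
\[
\Phi(\mathcal X)\;\le\;\sum_{i=1}^{k'}p_i\cdot\bigl(2c(T_i)-m_i\bigr)\;\le\;\sum_{i=1}^{k'}p_i\cdot(2-m_i)\;=\;k'\;\le\;k.
\]
This proves Lemma~\ref{lem:lower}. \qed

\subsection{Proof of Lemma~\ref{lem:fill}}\label{sec:fill}

Let $\tau:=\sigma\cdot p(m)$ be the required drop in potential. Note that $\tau\le1$, since $\sigma\le2-m$.
Root $T$ at a lowest vertex $\rho$, and let $P$ be the path in $T$ from $\rho$ to a vertex of height $m$.
We spread the rebate of $T$ along $P$.
For an edge $uv$ of $T$, where $u$ is the parent of $v$, define
\[
\omega(uv):=
\begin{cases}
w(uv)-\bigl(D(d(v))-D(d(u))\bigr) & \text{if $uv$ lies on $P$,}\\
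w(uv) & \text{otherwise.}
\end{cases}
\]

\begin{claim}\label{claim:omega}
The weights $\omega$ are nonnegative. Every subtree $S$ of $T$ satisfies $\omega(S)\ge\Phi(S)-a(\lo(S))$, and equality holds for $S=T$.
\end{claim}
\begin{proof}
Let $uv$ be an edge of $P$, with $u$ the parent.
If $d(v)\le d(u)$, then $\omega(uv)\ge w(uv)\ge0$.
Otherwise, $D(d(v))-D(d(u))\le H(d(v))-H(d(u))\le w(uv)$.

By \eqref{eq:phi},
\[
\Phi(S)-a(\lo(S))=w(S)-\bigl(D(\hi(S))-D(\lo(S))\bigr).
\]
The edges common to $S$ and $P$, if there are any, form a subpath of $P$.
So $w(S)-\omega(S)$ telescopes to at most $D(\hi(S))-D(\lo(S))$, and for $S=T$ it is exactly this value.
\end{proof}

Claim~\ref{claim:omega} and Corollary~\ref{cor:phi} give
\[
\omega(T)=\wex(T)+a(m)-a(\lo(T))\;\ge\;\ex(T)\;\ge\;\sigma\;\ge\;\tau .
\]
So we can apply Lemma~\ref{lem:split} to $T$ with the weights $\omega$ and the threshold $\tau$. Let $Y$ and $Z$ be the resulting subtrees.
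Since $Z$ contains $\rho$, we have $\lo(Z)=\lo(T)$.
Using Claim~\ref{claim:omega}, Lemma~\ref{lem:split}(b), and the fact that $Y$ and $Z$ are edge-disjoint,
\begin{equation}\label{eq:drop}
\Phi(T)-\Phi(Z)\;\ge\;\omega(T)-\omega(Z)\;\ge\;\max\{\tau,\ \omega(Y)\}.
\end{equation}
In particular, if $\load(Y)\le\sigma+m$, we are done by taking $X:=Y$ and $\mathcal R:=\{Z\}$.

To bound the load of $Y$, let $g:=\lo(Y)$ and $\theta:=(m-g)\,p(m)\in[0,1]$. Then
\begin{equation}\label{eq:room}
\frac{\tau}{p(g)}\;=\;\sigma\,(2-g)\,p(m)\;=\;\sigma\,(1+\theta)\;=\;\sigma+\tau\,(m-g)\;\le\;\sigma+m-g.
\end{equation}

\medskip\noindent
{\bf Case 1}: $Y$ contains no edge of $P$.\\
Here \eqref{eq:w} gives $2p(g)\,c(Y)\le w(Y)=\omega(Y)<2\tau$.
By \eqref{eq:room}, $\load(Y)=c(Y)+g<\sigma+m$, and we are done.

\medskip\noindent
{\bf Case 2}: $Y$ contains an edge of $P$.\\
By Lemma~\ref{lem:split}(c), $Y$ contains the last vertex of $P$, so $\hi(Y)=m$.
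Claim~\ref{claim:omega}, Corollary~\ref{cor:phi} and \eqref{eq:a} show that
\[
2\tau\;>\;\omega(Y)\;\ge\;\wex(Y)+a(m)-a(g)\;\ge\;2p(g)\cdot\bigl(\ex(Y)+\theta\bigr).
\]
With \eqref{eq:room}, this gives $\ex(Y)<\sigma(1+\theta)-\theta$. So the overflow
\[
x:=\load(Y)-(\sigma+m)=\ex(Y)-\sigma
\]
satisfies $x<\theta\,(\sigma-1)$. If $x\le0$ we are done, so suppose $x>0$. Then $\sigma>1$, and therefore
\begin{equation}\label{eq:overflow}
2x\;<\;2(\sigma-1)\;\le\;\sigma-m,
\end{equation}
where the last inequality restates $\sigma\le2-m$.

We now split a second time.
Root $Y$ at one of its lowest vertices and apply Lemma~\ref{lem:split} with the costs $c$ as weights and with the threshold $x$.
This is allowed because $c(Y)\ge\ex(Y)>x$.
Let $X$ be the resulting subtree that is guaranteed to contain the root of $Y$, and let $Y'$ be the other one.
Then $c(X)\le c(Y)-x$ and $\lo(X)=g$, so
\[
\load(X)\;\le\;\load(Y)-x\;=\;\sigma+m.
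\]
Set $\mathcal R:=\{Z,Y'\}$. The pieces $X$, $Y'$ and $Z$ together contain all vertices of $T$.

It remains to bound $\Phi(\mathcal R)$.
We have $\ex(Y)=\sigma+x$ and $\ex(Y')\le c(Y')<2x$.
Since $\hi(Y')\le\hi(Y)$, Lemma~\ref{lem:compare} gives
\begin{equation}\label{eq:trim}
\Phi(Y)-\Phi(Y')\;\ge\;\wex(Y)-\wex(Y')\;\ge\;2p(g)\,(\sigma-x).
\end{equation}
Putting the bounds together,
\begin{align*}
\Phi(T)-\Phi(Z)-\Phi(Y')
&\;\ge\;\Phi(Y)-a(g)-\Phi(Y') &&\text{by \eqref{eq:drop} and Claim~\ref{claim:omega}}\\
&\;\ge\;p(g)\cdot(2\sigma-2x-g) &&\text{by \eqref{eq:trim}}\\
&\;\ge\;p(g)\cdot(\sigma+m-g) &&\text{by \eqref{eq:overflow}}\\
&\;\ge\;\tau &&\text{by \eqref{eq:room}.}
\end{align*}
The construction uses Lemma~\ref{lem:split} at most twice, so it takes polynomial time.
This proves Lemma~\ref{lem:fill}. \qed

\begin{thebibliography}{BCK{\etalchar{+}}07}
\providecommand{\etalchar}[1]{$^{#1}$}

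\bibitem[AHL06]{AHL06}
E.~M. Arkin, R.~Hassin, and A.~Levin.
Approximations for minimum and min-max vehicle routing problems.
\emph{Journal of Algorithms}, 59(1):1--18, 2006.

\bibitem[BC81]{BC81}
B.~S. Baker and E.~G. Coffman, Jr.
A tight asymptotic bound for next-fit-decreasing bin-packing.
\emph{SIAM Journal on Algebraic and Discrete Methods}, 2(2):147--152, 1981.

\bibitem[BCK$^+$07]{BCKLMM07}
A.~Blum, S.~Chawla, D.~R. Karger, T.~Lane, A.~Meyerson, and M.~Minkoff.
Approximation algorithms for orienteering and discounted-reward TSP.
\emph{SIAM Journal on Computing}, 37(2):653--670, 2007.

\bibitem[BP19]{BP19}
A.~Becker and A.~Paul.
A framework for vehicle routing approximation schemes in trees.
In \emph{Proceedings of WADS}, 2019.

\bibitem[Edm79]{Edm79}
J.~Edmonds.
Matroid intersection.
\emph{Annals of Discrete Mathematics}, 4:39--49, 1979.

\bibitem[EGK$^+$04]{EGKRS04}
G.~Even, N.~Garg, J.~K\"onemann, R.~Ravi, and A.~Sinha.
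Min-max tree covers of graphs.
\emph{Operations Research Letters}, 32(4):309--315, 2004.

\bibitem[FHK78]{FHK78}
G.~N. Frederickson, M.~S. Hecht, and C.~E. Kim.
Approximation algorithms for some routing problems.
\emph{SIAM Journal on Computing}, 7(2):178--193, 1978.

\bibitem[FM25]{FM25}
Z.~Friggstad and T.~M\"omke.
Approximating multiple-depot capacitated vehicle routing via LP rounding.
arXiv:2510.05321, 2025.

\bibitem[FS14]{FS14}
Z.~Friggstad and C.~Swamy.
Approximation algorithms for regret-bounded vehicle routing and applications to distance-constrained vehicle routing.
In \emph{Proceedings of STOC}, 2014.

\bibitem[KS14]{KS14}
M.~R. Khani and M.~R. Salavatipour.
Improved approximation algorithms for the min-max tree cover and bounded tree cover problems.
\emph{Algorithmica}, 69(2):443--460, 2014.

\bibitem[Nag05]{Nag05}
H.~Nagamochi.
Approximating the minmax rooted-subtree cover problem.
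\emph{IEICE Transactions on Fundamentals of Electronics, Communications and Computer Sciences}, E88-A(5):1335--1338, 2005.

\bibitem[NO07]{NO07}
H.~Nagamochi and K.~Okada.
Approximating the minmax rooted-tree cover in a tree.
\emph{Information Processing Letters}, 104(5):173--178, 2007.

\bibitem[XW10]{XW10}
Z.~Xu and Q.~Wen.
Approximation hardness of min-max tree covers.
\emph{Operations Research Letters}, 38(3):169--173, 2010.

\bibitem[ZX26]{ZX26}
J.~Zhao and M.~Xiao.
Tight approximations for fixed-order vehicle routing with stochastic demands.
arXiv:2610.16802, 2026.

\end{thebibliography}

\end{document}
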